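\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,a4wide}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\proof{\noindent{\bf Proof}.\ }
\def\bull{\vrule height .9ex width .8ex depth -.1ex }

\newtheorem{formula}{}[section]
\newtheorem{proposition}[formula]{Proposition}
\newtheorem{definition}[formula]{Definition}
\newtheorem{corollary}[formula]{Corollary}
\newtheorem{remark}[formula]{Remark}
\newtheorem{lemma}[formula]{Lemma}
\newtheorem{theorem}[formula]{Theorem}

\begin{document}
\title{A short proof of Grigoriev's lower bound\\
on probabilistic communication over the reals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For protocols whose messages are values of polynomials, Grigoriev proved a linear
lower bound on the probabilistic communication complexity of a polyhedron and of
hyperplane arrangements in $\RR^{2n}$. We give a short self-contained proof. It
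rests on the linear independence of first derivatives and needs no infinitesimals,
transfer principle or determinants. The resulting bound $2\lfloor n/2\rfloor+2$ is
attained, and the same proof gives it for complex arrangements. It applies to the
EMPTINESS and KNAPSACK problems over both fields.
\end{abstract}

\section*{Introduction}

Communication complexity \cite{Yao} measures how much two parties must reveal about
their inputs in order to solve a common problem. Its continuous version, in which a
message is a number, goes back to Abelson \cite{Abelson}, who bounded the cost of
computing a function by the rank of its matrix of mixed second derivatives (see also
\cite{LT}). Grigoriev \cite{Gri} introduced probabilistic protocols for recognizing
sets. In them one party sends values of polynomials in $X=(X_1,\dots,X_n)$, the other
sends values of polynomials in $Y=(Y_1,\dots,Y_n)$, and the computation branches on
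the signs of polynomials in the messages.

The main theorem of \cite{Gri} (Theorem~4.1 of the arXiv version) concerns the
polyhedron
$$S=\{(x,y)\in\RR^{2n}:\ x_i+y_i>0,\ 1\leq i\leq n\}$$
and any {\it arrangement} $R$, that is, a finite union of hyperplanes, which includes
the hyperplanes $\{X_i+Y_i=0\}$, $1\leq i\leq n$. It says that over $\RR$ both sets
have probabilistic communication complexity greater than $n/2$. The journal version
states the bound $n$. Complex arrangements are reduced there to real ones, with the
loss of a factor~2. Recently Blanc, Dwivedi, Hansen, Limaye and Mahajan \cite{BDHLM}
obtained the tight bound $2n$ for sets defined by an irreducible polynomial with a
non-degenerate bordered matrix of mixed second derivatives. For $n\geq2$ this
condition fails for every linear polynomial, so it does not cover $S$ or $R$. We know
of no proof for these sets other than the original one.

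That proof takes its inputs from a real closed field with $2n$ infinitesimals, to
which protocols are extended by Tarski's transfer principle. It then finds the leading
terms of the mixed second derivatives of a product of tests, evaluates a determinant
formed from their coefficients, and applies Abelson's rank bound. The present proof
needs none of these steps. Its key observation is that differentiation in $X_i$ removes
one factor $X_i+Y_i$ from the least monomial of a polynomial. The derivatives obtained
in this way have different least monomials and so are linearly independent, while the
chain rule confines them to a space whose dimension is at most the number of messages.

Several ideas are borrowed. From \cite{Gri} we keep the coordinates $X_i+Y_i$, the
least monomial of the product of the tests along a path, and the averaging over one
input and $n$ of its neighbours. Our use of the chain rule is a first-order form of
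the argument of \cite{Abelson}. Separating monomials by evaluation at powers of primes
is a device from sparse interpolation \cite{GK}, \cite{BT}. No result of these papers
is assumed.

In Section~\ref{derivatives} we bound the number of variables in the least monomial
by the number of messages. In Section~\ref{protocols} we recall the model and choose
an input at which least monomials dominate. In Section~\ref{last} we deduce the lower
bound $2\lfloor n/2\rfloor+2>n$, for $S$ and for real and complex $R$ simultaneously.
Over $\RR$ this bound is essentially that of \cite{Gri}, and over $\CC$ it gains a
factor~2. We also check that it is attained and apply it to EMPTINESS and KNAPSACK.

\section{Lower bound on the number of messages expressing a polynomial}
\label{derivatives}

Let $n\geq1$ and let $K$ be $\RR$ or $\CC$. Put $Z_i=X_i+Y_i$ and let $p_1,\dots,p_n$
be the first $n$ primes. The {\it weight} of a monomial
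$Z^m=Z_1^{m_1}\cdots Z_n^{m_n}$ is the integer $w(m)=p_1^{m_1}\cdots p_n^{m_n}$.
Different monomials have different weights. Substituting $Y=Z-X$, we write a non-zero
$F\in K[X,Y]$ uniquely as a finite sum
\begin{equation}\label{expansion}
F=\sum_m c_m(X)Z^m,\qquad 0\neq c_m\in K[X].
\end{equation}

\begin{definition}
The monomial $Z^l$ of the smallest weight in (\ref{expansion}) is the {\em least
monomial} of $F$, and $c_l$ is its {\em least coefficient}. We put
$I(F)=\{i:\ l_i>0\}$.
\end{definition}

\begin{lemma}\label{few}
If $F=P(a_1(X),\dots,a_{r_1}(X),b_1(Y),\dots,b_{r_2}(Y))\neq0$ for polynomials
$P,a_j,b_j$ over $K$, then $|I(F)|\leq\min\{r_1,r_2\}$.
\end{lemma}

\proof Fix $x\in K^n$ with $c_l(x)\neq0$. Consider the derivatives
$F_i=\frac{\partial F}{\partial X_i}(x,Y)$, which are polynomials in $Y$ or,
equivalently, in $Z=x+Y$. By the chain rule,
$$F_i=\sum_{j=1}^{r_1}\frac{\partial a_j}{\partial X_i}(x)\cdot
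\frac{\partial P}{\partial a_j}(a(x),b(Y)).$$
The first factors are constants and the second ones do not depend on $i$. Hence
$F_1,\dots,F_n$ span a $K$-vector space of dimension at most $r_1$.

On the other hand, differentiating (\ref{expansion}) gives
$$F_i=\sum_{m:\,m_i>0} m_i\,c_m(x)\,\frac{Z^m}{Z_i}
+\sum_m\frac{\partial c_m}{\partial X_i}(x)\,Z^m.$$
For $i\in I(F)$ the summand $l_ic_l(x)Z^l/Z_i$ is non-zero and has weight $w(l)/p_i$,
while all other summands have greater weight. So the $F_i$ with $i\in I(F)$ have
pairwise different least monomials $Z^l/Z_i$, and therefore are linearly independent.
Thus $|I(F)|\leq r_1$.

Finally, substituting $X=Z-Y$ in (\ref{expansion}) gives $c_l(-Y)Z^l$ plus terms of
greater weight. So exchanging the roles of $X$ and $Y$ does not change the least
monomial, and $|I(F)|\leq r_2$ as well. \bull

\section{Communication protocols and the choice of inputs}\label{protocols}

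We use the model of \cite{Gri}. A {\it deterministic protocol} over $K$ is a finite
rooted tree. Each inner vertex carries a {\it message}, which is a polynomial from
$K[X]$ or from $K[Y]$. It also carries finitely many {\it tests}, which are polynomials
in the messages on the path from the root to this vertex, inclusive. We regard the
tests as elements of $K[X,Y]$. An input $(x,y)\in K^{2n}$ starts at the root, and at
each inner vertex the signs of the tests at $(x,y)$ determine the child to which it
moves. The possible signs are $<,=,>$ over $\RR$ and $=,\neq$ over $\CC$. Each leaf
either accepts or rejects.

A {\it probabilistic protocol} is a probability distribution on finitely many
deterministic ones. It {\it recognizes} a set if, for every input, it decides
membership correctly with probability greater than $2/3$. Its {\it complexity} is the
largest number of messages on a path in any of its trees. The {\it probabilistic
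communication complexity} of a set is the least complexity of a protocol recognizing it.

\begin{lemma}\label{point}
For any finite family of non-zero polynomials in $K[X,Y]$ there are $x\in K^n$ and
real $z_1,\dots,z_n>0$ such that every $F$ in the family has the following properties.
It does not vanish at $u=(x,z-x)$. If $i\notin I(F)$, it remains non-zero when $z_i$
is replaced by any number from $[-z_i,z_i]$.
\end{lemma}

\proof Choose $x$ at which the product of the least coefficients of all the polynomials
does not vanish. Put $z_i=p_i^{-s}$, so that $z^m=w(m)^{-s}$. For large $s$, every $F$
in the family satisfies, in the notation (\ref{expansion}),
$$|c_l(x)z^l|>\sum_{m\neq l}|c_m(x)z^m|,$$
because $w(l)<w(m)$ for $m\neq l$. This inequality implies $F(x,z-x)\neq0$. If $l_i=0$,
then replacing $z_i$ by a number from $[-z_i,z_i]$ does not change the left-hand side
and does not increase the right-hand side. \bull

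\section{Lower bound for the polyhedron and for arrangements}\label{last}

\begin{theorem}\label{main}
Let $R\subset K^{2n}$ be a finite union of hyperplanes which includes
$\{X_i+Y_i=0\}$ for $1\leq i\leq n$. The probabilistic communication complexity of $R$
over $K$, and that of $S$ over $\RR$, is at least $2\lfloor n/2\rfloor+2$. In
particular, it is greater than $n$.
\end{theorem}

\proof Suppose that a probabilistic protocol of complexity at most
$2\lfloor n/2\rfloor+1$ recognizes $S$ or $R$. For each root-to-leaf path $\pi$ in each
of its trees, let $F_\pi$ be the product of those tests on $\pi$ which are not
identically zero (an empty product is 1). This is a non-zero polynomial in the messages
on $\pi$. One of the parties sends at most $n/2$ of these messages, so
$|I(F_\pi)|\leq n/2$ by Lemma~\ref{few}.

Apply Lemma~\ref{point} to all the $F_\pi$ together with, in the case of $R$, the linear
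polynomials defining its hyperplanes. We get $u=(x,z-x)$. Let $u_i$ be the input
obtained from $u$ by replacing $z_i$ with 0. Then $u\in S$ and $u_i\notin S$;
respectively, $u\notin R$ and $u_i\in R$. In both cases the correct answers for $u$ and
$u_i$ are opposite.

Consider any of the trees, and let $\pi$ be the path that $u$ follows in it. If
$i\notin I(F_\pi)$, then $F_\pi$ has no zero on the segment from $u$ to $u_i$. Hence
each test on $\pi$ either is identically zero or has no zero on this segment. In either
case it has the same sign at $u$ and at $u_i$, so $u_i$ follows $\pi$ too. Therefore a
tree that is correct on $u$ errs on at least $n/2$ of the inputs $u_1,\dots,u_n$.

The random tree is correct on $u$ with probability greater than $2/3$. So its expected
number of errors on $u_1,\dots,u_n$ exceeds $\frac23\cdot\frac n2=\frac n3$. This is
impossible, since on each $u_i$ it errs with probability less than $1/3$. \bull

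\begin{remark}
The bound also holds for the closure $\overline S$. In the proof, define $u_i$ by
replacing $z_i$ with $-z_i$ instead of $0$.
\end{remark}

\begin{proposition}
The bound of Theorem~\ref{main} is attained for $S$ and for the arrangement
$R_0=\bigcup_{i=1}^n\{X_i+Y_i=0\}\subset K^{2n}$.
\end{proposition}

\proof Put $k=\lfloor n/2\rfloor+1\leq n$. Call an index $i$ a {\it witness} if
$x_i+y_i\leq0$ (for $S$) or $x_i+y_i=0$ (for $R_0$). It suffices to decide whether a
witness exists. The parties send $x_i$ and $y_i$ for all $i$ in a uniformly random set
of $k$ indices, which takes $2k$ messages. If this set contains a witness, the protocol
reports that one exists. Otherwise it reports that none exists with probability
$\alpha=n/(2n-k)$, and that one exists with probability $1-\alpha$. The error
probability is $1-\alpha$ if there is no witness, and at most $\alpha(1-k/n)$ if there
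is one. Both numbers equal $(n-k)/(2n-k)$, which is less than $1/3$ because $2k>n$.
\bull

\medskip

The EMPTINESS problem asks whether the sets $\{x_1,\dots,x_n\}$ and $\{y_1,\dots,y_n\}$
are disjoint. The KNAPSACK problem asks whether
$\sum_{i\in I_1}x_i+\sum_{i\in I_2}y_i=0$ for some $I_1,I_2\subseteq\{1,\dots,n\}$, not
both empty.

\begin{corollary}
Over $\RR$ and over $\CC$, each of EMPTINESS and KNAPSACK has probabilistic
communication complexity at least $2\lfloor n/2\rfloor+2$.
\end{corollary}

\proof The positive instances of KNAPSACK form an arrangement as in
Theorem~\ref{main}. So do the negative instances of EMPTINESS after the substitution
$Y\mapsto-Y$. Neither this substitution nor exchanging the two outputs affects the
complexity. \bull

\end{document}
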